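\documentclass[10pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}

\title{Brauer Groups and Inner Forms over Locally Equivalent Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Linowitz, McReynolds, and Miller state that number fields with
isomorphic adele rings have naturally isomorphic Brauer groups. We show that
this is false with their definition of natural, which forces the two fields to
be equal. We give a short proof of a corrected statement and determine exactly
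when each half of the definition can be met. Their extension of the
correspondence to the Galois cohomology of split adjoint groups is true, and we
prove it in full by a shorter argument that uses fewer deep results.
\end{abstract}

\maketitle

\section{Introduction}

Let $K,K'$ be number fields, viewed inside a fixed algebraic closure of $\Q$.
For an extension $K/F$, write $\Res_{K/F}\colon\Br(F)\to\Br(K)$ for the
restriction map of Brauer groups. Linowitz, McReynolds, and Miller \cite{LMM}
call an isomorphism $\Phi\colon\Br(K)\to\Br(K')$ \textbf{natural} if
\begin{align}
\Phi\circ\Res_{K/F}&=\Res_{K'/F},\label{lower}\\
\Res_{L/K'}\circ\,\Phi&=\Res_{L/K}\label{upper}
\end{align}
for all $F\subset K\cap K'$ and all $L\supset KK'$. The fields are
\textbf{locally equivalent} if there is a bijection $v\mapsto v'$ between their
places with $K_v\cong K'_{v'}$ for every $v$. The main theorem
\cite[Thm 1.1]{LMM} asserts that locally equivalent fields admit a natural
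isomorphism. It is quoted in \cite{Linowitz} and \cite[Thm 2.16]{Sutherland}.

That assertion cannot be proved as stated, because it fails whenever $K\neq K'$
(Theorem \ref{Upper} below). The argument in \cite{LMM} needs $v$ and $v'$ to
lie above the same place of $F$ and below the same places of $L$, and local
equivalence guarantees neither. To repair the statement, call $K,K'$
\textbf{locally equivalent over $F$} if the maps $K_v\cong K'_{v'}$ can be taken
to be topological isomorphisms that fix $F$ pointwise. Every locally equivalent
pair is locally equivalent over $\Q$.

\begin{thm}\label{Main}
If $K,K'$ are locally equivalent over $F$, then there is an isomorphism
$\Phi_{\Br}\colon\Br(K)\to\Br(K')$ with the following properties.
\begin{itemize}
\item[(a)] Equation (\ref{lower}) holds for $F$ and all of its subfields.
\item[(b)] If $L/F$ is a finite Galois extension containing $KK'$, then
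\[ \Res_{L/K'}\circ\,\Phi_{\Br}=\Theta\circ\Res_{L/K} \]
for an automorphism $\Theta$ of $\Br(L)$ given by permuting the places of $L$
above each place of $F$.
\end{itemize}
\end{thm}

The map $\Phi_{\Br}$ is the one in \cite{LMM}, which goes back to McReynolds
\cite{McReynolds}. Our proof of (a) is only a condensed form of their
computation, under the hypothesis that makes it valid. The constructions of
orders and lattices in \cite{LMM} use only that $\Phi_{\Br}$ matches local
invariants, so the correction does not bear on them.

\subsection{Sharpness}

Neither of our changes can be avoided. First, $\Theta$ cannot be omitted,
whatever $\Phi$ and $L$ we choose.

\begin{thm}\label{Upper}
If a bijection $\Phi\colon\Br(K)\to\Br(K')$ satisfies (\ref{upper}) for a single
number field $L\supset KK'$, then $K=K'$. In particular, a natural isomorphism
exists if and only if $K=K'$.
\end{thm}

Second, the common subfields for which (\ref{lower}) can be arranged are given
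by the following criterion, whose hypotheses hold for all locally equivalent
pairs.

\begin{thm}\label{Lower}
Let $K,K'$ have the same degree and the same number of real places, and let
$F\subset K\cap K'$. An isomorphism $\Phi$ satisfying (\ref{lower}) exists if
and only if $\ker\Res_{K/F}=\ker\Res_{K'/F}$.
\end{thm}

The example at the end of Section \ref{Rigidity} shows that these kernels can
differ for a locally equivalent pair. Nothing in Section \ref{Rigidity} is needed
for the proofs of Theorems \ref{Main} and \ref{GC}.

\subsection{Galois cohomology sets}

The correspondence is extended in \cite[Thm 1.8]{LMM} from central simple
algebras to inner forms of split groups. Naturality there means compatibility
with localization, as made precise in \cite[Thm 6.2]{LMM}. This result needs no
correction.

\begin{thm}\label{GC}
Let $K,K'$ be locally equivalent and fix isomorphisms $K_v\cong K'_{v'}$. Let $G$
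be an absolutely almost simple, $\Q$--split group with adjoint form
$\overline{G}$. There is a unique bijection
\[ \Phi_{\Ad}\colon H^1(K,\overline{G})\longrightarrow H^1(K',\overline{G}) \]
such that $K_v\cong K'_{v'}$ carries $\xi_v$ to $\Phi_{\Ad}(\xi)_{v'}$ for all
$\xi$ and $v$. If the local isomorphisms fix a common subfield $F$ pointwise,
then $\Phi_{\Ad}$ commutes with restriction from $F$.
\end{thm}

The proof in \cite{LMM} is a diagram chase through the twisted and untwisted
cohomology sequences. Besides the theory of $\Br(K)$, it quotes three theorems:
the Hasse principle for simply connected groups, the Hasse principle for adjoint
groups, and the surjectivity of the connecting map to $H^2$ of the center
\cite[Thms 6.6, 6.22, 6.20]{PR}. Theorem \ref{GC} can also be read off from the
general descriptions of $H^1(K,G)$ due to Kottwitz \cite[\S 2]{Kottwitz}, Borovoi
\cite[\S 5]{Borovoi}, and Borovoi--Kaletha \cite{BK}. Those descriptions rest on
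the same simply connected Hasse principle, together with duality for tori.

We quote only the first of the three theorems. The main saving is that the center
of a split simply connected group lies in a subgroup $\prod_i\SL_{n_i}$. This
reduces surjectivity to the equality of index and exponent in $\Br(K)$, and
removes the locally anisotropic tori, approximation, and duality of the usual
proof. The idea for the subgroup comes from work of Borel--Friedman--Morgan on
compact groups \cite[\S 3]{BFM}. One comparison of orbit sets then gives
existence and uniqueness together. That step is a standard use of twisting (cf.\
Sansuc \cite[\S 4]{Sansuc}), and its conclusion, Proposition \ref{Image}, is a
known special case of the descriptions above.

\section{Local Equivalence and Restriction}

In this section we fix notation for Brauer groups and prove Theorem \ref{Main}.

\subsection{Brauer groups}

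At a place $v$ of $K$, the Hasse invariant $\Inv_v$ canonically identifies
$\Br(K_v)$ with $\Q/\Z$, $\frac12\Z/\Z$, or $0$, according as $v$ is finite,
real, or complex. We use three classical facts
\cite[(32.13), (31.9), (32.19)]{Reiner}. First, the sequence
\begin{equation}\label{ABHN}
0\longrightarrow\Br(K)\longrightarrow\bigoplus_v\Br(K_v)
\xrightarrow{\ \sum\Inv_v\ }\Q/\Z\longrightarrow0
\end{equation}
is exact. Second, if $v$ lies above the place $u$ of $F$, then
\begin{equation}\label{Degree}
\Inv_v(\Res_{K/F}B)=[K_v:F_u]\,\Inv_u(B).
\end{equation}
Third, index equals exponent, so a class in the $n$--torsion subgroup $\Br_n(K)$
is represented by a central simple algebra of degree $n$.

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}
By (\ref{ABHN}), any bijection of places that respects the three kinds of place
induces an isomorphism of Brauer groups, by relabeling invariants. Let
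$\Phi_{\Br}$ be induced by $v\mapsto v'$. By hypothesis, $v$ and $v'$ lie above
the same place $u$ of $F$ and have the same local degree $n_v$ over it. Applied
to $B\in\Br(F)$, both sides of (\ref{lower}) have invariant $n_v\Inv_u(B)$ at
$v'$. As restriction is transitive, this proves (a).

For (b), the places of $L$ above $u$ are all of one kind and have a common local
degree $d_u$ over $F$. Hence $[L:K]\,n_v/d_u$ of them lie above $v$. The same
number lie above $v'$, since $[K:F]=\sum_{v\mid u}n_v=[K':F]$. For each $v$,
choose a bijection $w\mapsto w'$ between these two sets, and let $\Theta$ be
induced by the resulting permutation of the places of $L$. Applied to
$A\in\Br(K)$, both sides of (b) have invariant $(d_u/n_v)\Inv_v(A)$ at $w'$.
\end{proof}

\section{Restriction Maps and Rigidity}\label{Rigidity}

We now examine conditions (\ref{upper}) and (\ref{lower}) separately.

\subsection{Proof of Theorem \ref{Upper}}

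\begin{proof}
Equation (\ref{upper}) persists when $L$ is enlarged, so we may take $L/\Q$
Galois. It shows that $\Br(K)$ and $\Br(K')$ have the same image in $\Br(L)$.
Suppose $K\ne K'$. By symmetry, we may assume that some $\sigma\in\Gal(L/K')$
does not lie in $\Gal(L/K)$.

Let $w$ be a place of $L$ above a rational prime that splits completely in $L$.
The places $w,\sigma w$ lie above one place of $K'$, so by (\ref{Degree}) every
class restricted from $K'$ has equal invariants at them. As $w$ has trivial
stabilizer in $\Gal(L/\Q)$, they lie above distinct places $v_1,v_2$ of $K$. By
(\ref{ABHN}), some $A\in\Br(K)$ has invariants $\frac13,-\frac13$ at $v_1,v_2$.
Then $\Res_{L/K}A$ has invariants $\frac13,-\frac13$ at $w,\sigma w$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Lower}}

Write $(\Q/\Z)^{(\N)}$ for a countably infinite direct sum of copies of $\Q/\Z$.
Recall that a divisible subgroup of an abelian group is a direct summand, and
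that a divisible torsion group is a direct sum of groups $\Q_p/\Z_p$.

\begin{proof}
Necessity is clear, as is the case $K=K'=F$. Assume that the kernels agree and
$[K:F]>1$. Let $r$ be the number of real places of $K$, and let $I,I'$ be the
images of $\Br(F)$ in $\Br(K),\Br(K')$. The rule $\Res_{K/F}B\mapsto\Res_{K'/F}B$
is an isomorphism $I\to I'$, so it suffices to show that $I$ and $I'$ have
isomorphic complements.

Let $D_K\subset\Br(K)$ consist of the classes that vanish at all real places. By
(\ref{ABHN}), $D_K$ is divisible and $\Br(K)\cong D_K\oplus(\Z/2\Z)^r$. We claim
that $I\cap D_K=\Res_{K/F}(D_F)$. Suppose that $\Res_{K/F}B\in D_K$ and that $B$
ramifies at a real place $u$. Then $K$ has no real place above $u$, so a complex
conjugation at $u$ fixes no $F$--embedding of $K$ into its normal closure. By
Chebotarev's theorem, this involution is a Frobenius element at some unramified
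finite place $u_0$ of $F$, and all local degrees of $K$ above $u_0$ equal $2$.
The quaternion algebra ramified exactly at $u,u_0$ is therefore split by $K$.
Subtracting such classes moves $B$ into $D_F$, which proves the claim.

Thus $I\cap D_K$ is divisible. Writing $D_K=(I\cap D_K)\oplus C$, we get
$I+D_K=I\oplus C$. Any subgroup containing $D_K$ has a complement inside the
summand $(\Z/2\Z)^r$, and so
\[ \Br(K)=I\oplus C\oplus(\Z/2\Z)^e . \]
Reduction modulo $2$ gives $2^r=2^e\,|I/2I|$, so $e$ is the same for $K$ and
$K'$.

It remains to identify the countable divisible torsion group $C$. Choose distinct
finite places $u_1,u_2,\dots$ of $F$ that split completely in $K$, leaving out at
least one finite place. Choose two places $v_i\neq\tilde v_i$ above each $u_i$.
The map $A\mapsto(\Inv_{v_i}A-\Inv_{\tilde v_i}A)_i$ kills $I$ by (\ref{Degree})
and sends $D_K$ onto $(\Q/\Z)^{(\N)}$ by (\ref{ABHN}). It is therefore surjective
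on $C$, so $C$ has infinitely many summands $\Q_p/\Z_p$ for every $p$. Hence
$C\cong(\Q/\Z)^{(\N)}$, and the same holds for $K'$.
\end{proof}

\textbf{Example.} Let $\theta=\sqrt[8]{799}$. The fields $K=\Q(\theta)$ and
$K'=\Q(\sqrt2\,\theta)$ are the locally equivalent pair of de Smit--Perlis
\cite{dSP} used in \cite[\S 3]{LMM}. Both contain $F=\Q(\theta^2)$. The
quaternion algebra $(\theta^2,3)_F$ is split by $K$. Over $K'$ it becomes
$(2,3)_{K'}$, since $2\theta^2$ is a square there. The polynomial
$x^8-16\cdot799$ is Eisenstein at $17$ and has the simple root $1$ modulo $3$, so
$K'$ embeds in $\Q_3$. As $(2,3)_{\Q_3}$ is a division algebra, $K'$ does not
split $(\theta^2,3)_F$. Thus no homomorphism $\Phi$ satisfies (\ref{lower}) for
this $F$.

\section{Galois Cohomological Correspondences}

We prove Theorem \ref{GC} by describing $H^1(K,\overline{G})$ in terms of the
completions of $K$ alone.

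\subsection{Galois cohomology of split groups}

Let $\widetilde{G}$ be the simply connected form of $G$ and $Z$ its center. For a
field $k\supset\Q$, the sequence $1\to Z\to\widetilde{G}\to\overline{G}\to1$
gives a connecting map $\delta\colon H^1(k,\overline{G})\to H^2(k,Z)$. Being a
finite subgroup of a split torus, $Z$ is a product $\prod_j\mu_{m_j}$. By Kummer
theory,
\begin{equation}\label{Kummer}
H^1(k,Z)=\prod_j k^*/(k^*)^{m_j},\qquad H^2(k,Z)=\prod_j\Br_{m_j}(k).
\end{equation}
Our one input from the arithmetic of algebraic groups is the following
\cite[Thms 6.4, 6.6]{PR}.

\begin{thm}[Kneser, Harder, Chernousov]\label{Hasse}
If $H$ is a simply connected semisimple group over a number field $K$, then
$H^1(K_v,H)$ is trivial unless $v$ is real, and
$H^1(K,H)\to\prod_{v\ \mathrm{real}}H^1(K_v,H)$ is bijective.
\end{thm}

\subsection{Proof of Theorem \ref{GC}}

\begin{lemma}\label{Onto}
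For a number field $K$, the map $\delta\colon H^1(K,\overline{G})\to H^2(K,Z)$ is
surjective.
\end{lemma}

\begin{proof}
Fix a split maximal torus $T\subset\widetilde{G}$, with simple roots $\alpha$ and
fundamental weights $\omega_\alpha$. Every $t\in T$ satisfies
$t=\prod_\alpha\alpha^\vee(\omega_\alpha(t))$. Let $J$ be the set of $\alpha$ for
which $\omega_\alpha$ is nontrivial on $Z$, and let $S$ be the derived group of
the standard Levi subgroup attached to $J$. Then $S$ is split and simply
connected, and it contains $Z$ by the formula for $t$. Its fundamental weights
are the restrictions of the $\omega_\alpha$ with $\alpha\in J$. None of these is
a root of $S$, because roots are trivial on $Z$. However, in every irreducible
root system not of type $\mathrm{A}$, the highest short root is a fundamental
weight \cite[Plates II--IX]{Bourbaki}. Hence $S=\prod_i\SL_{n_i}$ and
$Z\subset\prod_i\mu_{n_i}$.

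Let $z=(z_i)$ be a $2$--cocycle with values in $Z$. The class of $z_i$ in
$H^2(K,\mu_{n_i})=\Br_{n_i}(K)$ is represented by an algebra of degree $n_i$, so
it comes from a cocycle in $\PGL_{n_i}$. Lift that cocycle to a continuous
cochain $c_i$ in $\SL_{n_i}(\overline{K})$. After multiplying $c_i$ by a cochain
in $\mu_{n_i}$, we have
\[ c_i(\sigma)\cdot\sigma(c_i(\tau))\cdot c_i(\sigma\tau)^{-1}=z_i(\sigma,\tau). \]
The cochain $(c_i)$ takes values in $S\subset\widetilde{G}$ and has coboundary
$z$. Its image in $\overline{G}$ is thus a cocycle whose class maps to $[z]$.
\end{proof}

Let $X_K\subset\prod_vH^1(K_v,\overline{G})$ be the set of families $(\xi_v)$
such that, in each factor $\Br_{m_j}$ of (\ref{Kummer}), the Hasse invariants of
the classes $\delta(\xi_v)$ are almost all zero and sum to zero.

\begin{prop}\label{Image}
Localization is a bijection from $H^1(K,\overline{G})$ onto $X_K$.
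\end{prop}

\begin{proof}
By (\ref{ABHN}) and (\ref{Kummer}), $(\xi_v)$ lies in $X_K$ exactly when
$(\delta(\xi_v))$ is the localization of a class $\eta\in H^2(K,Z)$, and $\eta$
is then unique. So we must show that for each $\eta$ the map
\begin{equation}\label{Fiber}
\delta^{-1}(\eta)\longrightarrow\prod_v\delta^{-1}(\eta_v)
\end{equation}
is bijective. By Lemma \ref{Onto}, there is a cocycle $a$ with
$\delta([a])=\eta$. The twist $H={}_a\widetilde{G}$ is a simply connected
$K$--group with center $Z$. For every field $k\supset K$, twisting by $a$
identifies the fiber of $\delta$ over $\eta_k$ with the set of orbits of
$H^1(k,Z)$ on $H^1(k,H)$, functorially in $k$ \cite[Ch.~I, \S 5.7]{Serre}. By
Theorem \ref{Hasse}, the factors at non-real places are points, and (\ref{Fiber})
is the map on orbits induced by the bijection
\[ H^1(K,H)\longrightarrow\prod_{v\ \mathrm{real}}H^1(K_v,H). \]
This bijection is equivariant for
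$H^1(K,Z)\to\prod_{v\ \mathrm{real}}H^1(K_v,Z)$. The latter map is onto by
(\ref{Kummer}), since $K$ has elements with any prescribed signs at its real
places. Hence the orbits on the two sides correspond.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GC}]
Since $G$ is defined over $\Q$, the isomorphisms $K_v\cong K'_{v'}$ identify the
local cohomology sets, compatibly with $\delta$ and with Hasse invariants. They
therefore carry $X_K$ onto $X_{K'}$, and by Proposition \ref{Image} the unique
map with the required localizations is the bijection
\[ H^1(K,\overline{G})\cong X_K\cong X_{K'}\cong H^1(K',\overline{G}). \]
If the local isomorphisms fix $F$, then the restrictions to $K$ and $K'$ of a
class in $H^1(F,\overline{G})$ have matching localizations, so they correspond
under this bijection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM}
A.~Borel, R.~Friedman, and J.~W.~Morgan, \emph{Almost commuting elements in
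compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem{Borovoi}
M.~Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer.
Math. Soc. \textbf{132} (1998), no.~626.

\bibitem{BK}
M.~Borovoi and T.~Kaletha, \emph{Galois cohomology of reductive groups over
global fields}, with an appendix by V.~Hinich, arXiv:2303.04120.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{dSP}
B.~de Smit and R.~Perlis, \emph{Zeta functions do not determine class numbers},
Bull. Amer. Math. Soc. \textbf{31} (1994), 213--215.

\bibitem{Kottwitz}
R.~E.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann.
\textbf{275} (1986), 365--399.

\bibitem{Linowitz}
B.~Linowitz, \emph{Brauer equivalent number fields and the geometry of
quaternionic Shimura varieties}, arXiv:1804.07367.

\bibitem{LMM}
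B.~Linowitz, D.~B.~McReynolds, and N.~Miller, \emph{Locally equivalent
correspondences}, Ann. Inst. Fourier \textbf{67} (2017), 451--482. Statements and
numbering are cited from arXiv:1505.04755.

\bibitem{McReynolds}
D.~B.~McReynolds, \emph{Geometric spectra and commensurability},
arXiv:1401.1516.

\bibitem{PR}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic
Press, 1994.

\bibitem{Reiner}
I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Sansuc}
J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques
lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. \textbf{327} (1981),
12--80.

\bibitem{Serre}
J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Sutherland}
A.~V.~Sutherland, \emph{Stronger arithmetic equivalence}, arXiv:2104.01956.

\end{thebibliography}

\end{document}
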